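\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

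\begin{document}

\title[The non-tempered twisted GGP problem]{The Twisted Gan--Gross--Prasad Problem for Non-Tempered Representations of $\GL_n(\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a Hermitian space of dimension $n$ over $\CC$ and let $\omega_V$ be the Weil representation of $U(V)\subset \GL_n(\CC)$. We determine all irreducible unitary representations $\pi$ of $\GL_n(\CC)$ with $\Hom_{U(V)}(\pi,\omega_V)\neq 0$. For representations of Arthur type this settles the non-tempered twisted Gan--Gross--Prasad problem for $\CC/\RR$: relevance of the Arthur parameter is sufficient, and it is necessary once the summands of two exceptional weights are discarded. The criterion is an inequality between multiplicities in the Langlands parameter, which we prove to be necessary for every irreducible representation.
\end{abstract}

\maketitle
\tableofcontents

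\section{Introduction}

Let $G_n=\GL_n(\CC)$ and let $V$ be the space $\CC^n$ with a non-degenerate Hermitian form, so that $U(V)\subset G_n$. Fix an odd integer $\kappa$ and put $\mu(z)=(z/|z|)^{\kappa}$. Together with an additive character of $\RR$, the character $\mu$ determines the Weil representation $\omega_V$ of $U(V)$, which we take on the Schwartz space; the normalization is given in Section \ref{sec:prelim}. Representations of $G_n$ are Casselman--Wallach representations of finite length, and maps between representations are continuous. We call a representation $\pi$ of $G_n$ \emph{$V$-distinguished} if
$$\Hom_{U(V)}(\pi,\omega_V)\neq 0,$$
and \emph{distinguished} if this holds for some $V$. The twisted Gan--Gross--Prasad problem \cite{GGP23} for $\CC/\RR$ asks which irreducible representations are distinguished.

Put $\nu(z)=z\bar z$. A character of $\CC^\times$ has the form $\eta(z)=z^{a}\bar z^{b}$, where $a=a(\eta)$ and $b=b(\eta)$ are complex numbers with $a-b\in\ZZ$. Define
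$$e(\eta)=\mathrm{Re}\,\frac{a+b}{2},\qquad m(\eta)=a-b-\frac{\kappa}{2}\in\tfrac12+\ZZ,\qquad \eta^*(z)=\mu(z)\eta(\bar z).$$
Then $\eta^{**}=\eta$, $e(\eta^*)=e(\eta)$ and $m(\eta^*)=-m(\eta)$. We say that $\eta$ is \emph{exceptional} if $m(\eta)=\pm\frac12$. We write $\eta[d]$ for the character $\eta\circ\det$ of $G_d$, and $\times$ for normalized parabolic induction.

The Langlands parameter of an irreducible representation $\pi$ of $G_n$ is a multiset $\phi(\pi)$ of $n$ characters of $\CC^\times$. Let $\mult_\pi(\eta)$ be the multiplicity of $\eta$ in it. The \emph{signature} of $\pi$ is the pair $(p,q)$, where $p$ members of $\phi(\pi)$ have $m>0$ and $q$ members have $m<0$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible representation of $G_n$ which is induced from a character of a parabolic subgroup; for example, let $\pi$ be any irreducible unitary representation. The following are equivalent.
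\begin{enumerate}
\item[(i)] $\pi$ is distinguished.
\item[(ii)] For every non-exceptional character $\eta$,
\begin{equation}\label{eq:ineq}
\min\big\{\mult_\pi(\eta\nu^{1/2}),\ \mult_\pi(\eta\nu^{-1/2})\big\}\le \mult_\pi(\eta^*).
\end{equation}
\item[(iii)] $\pi$ is a product of representations of the following types:
\begin{enumerate}
\item[(a)] $\eta[1]$;
\item[(b)] $\eta[d]$, with $\eta$ exceptional;
\item[(c)] $\eta^*[d-1]\times\eta[d]$, with $d\ge2$;
\item[(d)] $(\eta^*\nu^{-1/2})[d]\times\eta[d]$.
\end{enumerate}
\end{enumerate}
In this case $\Hom_{U(V)}(\pi,\omega_V)$ is one-dimensional if $V$ and $\pi$ have the same signature, and is zero otherwise.
\end{thm}

An Arthur parameter of $G_n$ is a representation $\Psi=\bigoplus_i\eta_i\boxtimes S_{d_i}$ of $\CC^\times\times \mathrm{SL}_2(\CC)$, where the $\eta_i$ are unitary and $S_d$ is irreducible of dimension $d$. It corresponds to the irreducible unitary representation $\pi_\Psi=\eta_1[d_1]\times\eta_2[d_2]\times\cdots$. We call $\Psi$ \emph{relevant} if it is a sum of parameters of the forms $\eta\boxtimes S_1$ and $(\eta\boxtimes S_d)\oplus(\eta^*\boxtimes S_{d-1})$. This is the twisted form of the relevance condition of \cite{GGP20}, which is proposed in \cite{GGP23} as the criterion for distinction of non-tempered representations.

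\begin{cor}\label{cor:arthur}
The representation $\pi_\Psi$ is distinguished if and only if $\Psi$ is the direct sum of a relevant parameter and of parameters $\eta\boxtimes S_d$ with $\eta$ exceptional.
\end{cor}

We will deduce Theorem \ref{thm:main} from two statements in which the representations need not be unitary or induced from characters.

\begin{thm}\label{thm:necessary}
Every distinguished irreducible representation of $G_n$ satisfies \eqref{eq:ineq} for all non-exceptional $\eta$.
\end{thm}

\begin{thm}\label{thm:heredity}
If $\pi_1$ is $V_1$-distinguished and $\pi_2$ is $V_2$-distinguished, then $\pi_1\times\pi_2$ is $(V_1\oplus V_2)$-distinguished.
\end{thm}

\begin{rem}
a) Over $\CC/\RR$ relevance alone is not a necessary condition. For exceptional $\eta$ the character $\eta[n]$ restricts to the vacuum character in the Weil representation of the compact unitary group, while $\eta\boxtimes S_n$ is not relevant for $n\ge2$. Corollary \ref{cor:arthur} says that no other correction is needed.

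b) Type (d) matters for complementary series. Let $\eta$ be unitary and non-exceptional, let $d\geq2$, and put $C(\eta,s)=(\eta\nu^{s})[d]\times(\eta\nu^{-s})[d]$ for $0<s<\frac12$. Then $C(\eta,s)\times C(\eta^*,s')$ is distinguished exactly when $s+s'=\frac12$.

c) We do not classify all distinguished irreducible representations, and \eqref{eq:ineq} is not sufficient in that generality. For $m(\eta)\ge\frac32$, the representation $\CC^2\otimes\eta[2]$ of $G_2$ satisfies \eqref{eq:ineq} and has signature $(2,0)$, but its restriction to $U(2)$ does not occur in the Weil representation.
\end{rem}

The twisted problem was posed by Gan, Gross and Prasad \cite{GGP23}, whose evidence includes the cases $n\le 2$ and unitary principal series. Tempered representations of $p$-adic groups were studied further by Chen and Gan \cite{CG} and by Le \cite{Le}. For the untwisted pair $(\GL_{n+1},\GL_n)$ the non-tempered conjecture was treated by Gurevich \cite{Gu} and Chan \cite{Chan} over $p$-adic fields; for archimedean fields see Gourevitch and Sayag \cite{GS} and C.~Chen and R.~Chen \cite{CC}. We know of no earlier classification of non-generic distinguished representations in the twisted archimedean setting.

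The idea behind our proof comes from Kemarsky's work on $\GL_n(\RR)$-distinction \cite[Section 4]{Kem}, which builds on Aizenbud and Lapid \cite{AL}. One filters a standard module by the orbits on the flag variety and compares the weights of the stabilizer torus on the normal derivatives with the inducing character. Dominance of the Langlands data leaves no room for normal derivatives. In Sections \ref{sec:flags} and \ref{sec:standard} we run this argument with coefficients in the Weil representation, and in all degrees of Schwartz homology, as Xue \cite{Xue} and Suzuki and Tamori \cite{ST} did for other pairs. Its first output is a theorem on standard modules, which covers the generic case and serves here as a tool.

In Section \ref{sec:induction} the same weight estimate gives Theorem \ref{thm:heredity}. It also shows that distinction survives the removal of the largest or smallest exponents from a Langlands parameter. This reduces Theorem \ref{thm:necessary} to exponents in an interval of length one, a case which we settle in Section \ref{sec:capelli} with the Capelli determinant. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Finally, Section \ref{sec:root} shows that the space $V$ satisfies the root number identity predicted in \cite{GGP23}.

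\section{Notation and preliminaries}\label{sec:prelim}

We write $\ii=\sqrt{-1}$. For a real algebraic group $S$ with Lie algebra $\fs$, put $\delta_S(s)=|\det \mathrm{Ad}(s)|_{\fs}|$.

\subsection*{Representations of $G_n$}
Let $B$ be the group of upper triangular matrices in $G_n$. For $\chi=(\chi_1,\dots,\chi_n)$ let $I(\chi)=\chi_1\times\dots\times\chi_n$, the space of smooth functions with $f(bg)=(\chi\delta_B^{1/2})(b)f(g)$. We call $\chi$ \emph{dominant} if $e(\chi_1)\ge\dots\ge e(\chi_n)$. A \emph{segment} is a set of characters of the form
$$\langle\eta,d\rangle=\{\eta\nu^{(d-1)/2},\eta\nu^{(d-3)/2},\dots,\eta\nu^{-(d-1)/2}\}.$$
We use the following standard facts.
\begin{itemize}
\item[(L1)] For dominant $\chi$, the representation $I(\chi)$ has a unique irreducible quotient $L(\chi)$. It depends only on the multiset $\{\chi_1,\dots,\chi_n\}$, which is its Langlands parameter, and every irreducible representation arises in this way. It occurs once in $I(\chi)$. For every other composition factor $L(\xi)$, the sequence $(e(\xi_i))$ is strictly below $(e(\chi_i))$ in the dominance order; in particular $e(\xi_1)\le e(\chi_1)$ and $e(\xi_n)\ge e(\chi_n)$. See \cite{Du} and \cite[IV.4]{BW}.
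\item[(L2)] The composition factors of a product $\pi_1\times\dots\times\pi_l$ of irreducible representations, with their multiplicities, do not depend on the order. One of them has parameter $\phi(\pi_1)+\dots+\phi(\pi_l)$, namely the one containing the minimal $U(n)$-type of the principal series \cite{Du}. Also $\phi(\eta[d])=\langle\eta,d\rangle$.
\item[(L3)] Every irreducible unitary representation of $G_n$ is induced from a character of a parabolic subgroup \cite{Vo86}.
\end{itemize}

\subsection*{The Weil representation}
Let $\fh$ be the Lie algebra of $U(V)$, let $E_{ij}$ denote the matrix units, and let $\ow_V$ be the complex conjugate of $\omega_V$. The following formulas are standard \cite{KV,Ku}. The first one fixes our normalization; changing the sign of the additive character only interchanges the signatures $(p,q)$ and $(q,p)$.
\begin{itemize}
\item[(W1)] The restriction of $\omega_{V_1\oplus V_2}$ to $U(V_1)\times U(V_2)$ is $\omega_{V_1}\ho\omega_{V_2}$. If $V$ is a line of sign $\pm$, then $\omega_V$ is the completed sum of the characters $u\mapsto u^k$ with $\pm(k-\kappa/2)>0$, each taken once.
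\item[(W2)] Let $V=X\oplus V_0\oplus X'$, where $X,X'$ are dual isotropic subspaces orthogonal to $V_0$. Let $P_X=(\GL(X)\times U(V_0))N_X$ be the stabilizer of $X$ in $U(V)$. Then $\ow_V$ is the space of Schwartz functions $\varphi:X'\to\ow_{V_0}$, on which $U(V_0)$ acts through the values and $g\in\GL(X)$ acts by
$$(g\varphi)(x)=(\mu^{-1}\nu^{1/2})(\det g)\,\varphi(g^\dagger x).$$
Here $g^\dagger\in\GL(X')$ is the adjoint of $g$. An element $u\in N_X$ acts by $(u\varphi)(x)=\varrho(u,x)\varphi(x)$, where the operators $\varrho(u,x)$ depend smoothly on $x$ and $\varrho(u,0)=1$. An element $Z\in\fh$ which kills $X\oplus V_0$ and maps $X'$ to $X$ acts as multiplication by a fixed non-zero multiple of the function $(Zx,x)$.
\item[(W3)] Choose an orthogonal basis of $V$ with norms $\pm1$ and identify $\fh\otimes\CC$ with $\gl_n(\CC)$. There are operators $x_i,\partial_i$ on $\ow_V$ satisfying the relations of the Weyl algebra, $[\partial_i,x_j]=\delta_{ij}$ and $[x_i,x_j]=[\partial_i,\partial_j]=0$, such that $E_{ij}$ acts by $x_i\partial_j+\frac{1-\kappa}{2}\delta_{ij}$.
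\end{itemize}

The space $\Hom_{U(V)}(\pi,\omega_V)$ coincides with the space of continuous invariant bilinear forms $\beta$ on $\pi\times\ow_V$. Indeed, the powers of the harmonic oscillator define the topology of $\ow_V$, and by (W1) this operator comes from the enveloping algebra of $\fh$. Moving its powers across $\beta$ shows that $f\mapsto\beta(f,\cdot)$, a priori a map to tempered distributions, is a continuous map to $\omega_V$.

\subsection*{Schwartz homology}
Let $S$ be a real algebraic group, $K$ a maximal compact subgroup, and $M$ a smooth Fr\'echet representation of $S$ of moderate growth. The Schwartz homology $H_*(S,M)$ is the homology of the relative Lie algebra complex
$$C_*(M)=\big(\wedge^*(\fs/\fk)\otimes M\big)_K,$$
see \cite[Theorem 7.7]{CS}. For a representation $\pi$ of $U(V)$ of this kind we abbreviate
$$h_*(V,\pi)=H_*\big(U(V),\pi\ho\ow_V\big).$$
Since $\ow_V$ is nuclear, $-\ho\ow_V$ is exact and commutes with countable projective limits. For the following facts see \cite[Proposition 1.9 and Sections 6--8]{CS}.
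\begin{itemize}
\item[(H1)] Short exact sequences give long exact sequences in homology. The space $H_0(S,M)$ is the space of coinvariants. If it is finite-dimensional, then it is Hausdorff, so it is dual to the space of continuous invariant functionals.
\item[(H2)] If $Y\in\fs$ is fixed by $K$, then its action on $C_*(M)$ is homotopic to zero, the homotopy being given by $Y\wedge$.
\item[(H3)] Unnormalized Schwartz induction $\ind_S^{U(V)}$ from an algebraic subgroup $S$ is exact, and
$$h_*\big(V,\ind_S^{U(V)}\tau\big)=H_*\big(S,(\tau\otimes\delta_S^{-1})\ho\ow_V\big).$$
\item[(H4)] If $M=\varprojlim M/M^r$ for closed subrepresentations $M=M^0\supset M^1\supset\cdots$, we call the filtration \emph{complete}. If all $M^r/M^{r+1}$ have zero homology, then so does $M$.
\item[(H5)] (Borel's lemma.) Let $\mathcal E$ be a tempered equivariant vector bundle on a Nash manifold $\mathcal U$, and let $O\subset\mathcal U$ be a closed orbit. The space of Schwartz sections on $\mathcal U$, modulo those on $\mathcal U\setminus O$, has a complete filtration. Its $k$-th graded piece is the space of Schwartz sections on $O$ of $\mathcal E\otimes\Sym^k(\mathcal N^*)$, where $\mathcal N^*$ is the complexified conormal bundle.
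\end{itemize}

\section{Some decompositions of the flag variety}\label{sec:flags}

We identify $B\backslash G_n$ with the variety of complete flags $F=(F_1\subset\dots\subset F_n)$ in $V$. The orbits of $U(V)$ have the following well-known description.

\begin{lem}\label{lem:basis}
For every flag $F$ there are an involution $w$ of $\{1,\dots,n\}$ and a basis $v_1,\dots,v_n$ with $F_i=\mathrm{span}(v_1,\dots,v_i)$ such that $(v_i,v_j)=0$ for $j\neq w(i)$, $(v_i,v_{w(i)})=1$ for $w(i)\neq i$, and $(v_i,v_i)=\pm1$ for $w(i)=i$. The involution and the signs classify the $U(V)$-orbit of $F$.
\end{lem}

\begin{proof}
Let $v_1$ span $F_1$. If it is not isotropic, scale it to norm $\pm1$ and put $W=\CC v_1$. Otherwise let $j$ be minimal such that $F_j$ is not orthogonal to $v_1$. Choose $v_j\in F_j$ with $(v_1,v_j)=1$, make it isotropic by adding a multiple of $v_1$, and put $W=\CC v_1+\CC v_j$. In both cases $F_i=(F_i\cap W)\oplus(F_i\cap W^\perp)$ for all $i$, and we continue by induction in $W^\perp$. Two bases with the same Gram matrix differ by an element of $U(V)$. Conversely, the dimensions of the spaces $F_i\cap F_j^\perp$ and the signatures of the $F_i$ determine $w$ and the signs.
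\end{proof}

Observe that $F_d$ is non-degenerate if and only if $w$ preserves $\{1,\dots,d\}$.

Fix $F$ and such a basis, and write matrices in this basis. Let $S$ be the stabilizer of $F$ in $U(V)$ and let $\mathcal N^*_F$ be the complexified conormal space of the orbit at $F$. Put
$$I_w=\{(i,j): i<j,\ w(i)>w(j)\},\qquad A_i=w(i)-i,$$
$$A=\mathrm{diag}(A_1,\dots,A_n),\qquad Z=\ii\sum_{i<w(i)}E_{i,w(i)}.$$
Let $X$, $V_0$ and $X'$ be spanned by the $v_i$ with $A_i>0$, $A_i=0$ and $A_i<0$ respectively.

\begin{lem}\label{lem:stab}
\begin{enumerate}
\item The orbit of $F$ is open if and only if $w=1$, and then $S=U(1)^n$.
\item The group $S$ is contained in $P_X$. The elements $A$ and $Z$ lie in $\fs$ and are fixed by a maximal compact subgroup $K$ of $S$.
\item The element $A$ acts diagonalizably on $\fs$ and on $\mathcal N^*_F$. Its eigenvalues are $\geq0$ on $\fs$ and $\geq 2$ on $\mathcal N^*_F$.
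\item The character $\delta_B^{1/2}\delta_S^{-1}$ is trivial on $\exp(\RR A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fg=\mathrm{End}(V)$, let $\fb$ be the stabilizer of $F$ in $\fg$, and let $\sigma(Y)$ be minus the adjoint of $Y$. Then $\sigma$ is an antilinear involution with fixed space $\fh$, and it maps $\CC E_{ij}$ to $\CC E_{w(j),w(i)}$. Hence $\fb\cap\sigma\fb$ is spanned by the diagonal matrices and the $E_{ij}$ with $(i,j)\in I_w$. Its real form $(\fb\cap\sigma\fb)^\sigma$ is $\fs$.

The normal space is $\fg/(\fb+\fh)$. As $\fb+\fh$ contains $\sigma\fb$, it equals $Q/Q^\sigma$ for $Q=\fg/(\fb+\sigma\fb)$, and its complexification is $Q$. The $E_{ji}$ with $(i,j)\in I_w$ form a basis of $Q$. This proves (1). For $(i,j)\in I_w$ we have
$$A_i-A_j=(j-i)+(w(i)-w(j))\ge2,$$
which proves (3).

The group $S$ is the semidirect product of the torus $\{\mathrm{diag}(t): t_{w(i)}\bar t_i=1\}$ and a unipotent group. Take $K$ to be the subgroup of this torus where all $|t_i|=1$. It fixes $A$ and $Z$, and both lie in $\fb\cap\fh$. The space $F_i\cap F_i^\perp$ is spanned by the $v_j$ with $j\le i<w(j)$. So $X=\sum_iF_i\cap F_i^\perp$, which is stable under $S$. This proves (2).

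Finally, the logarithm of $\delta_B^{1/2}\delta_S^{-1}(\exp A)$ is the sum of $A_i-A_j$ over the pairs $i<j$ with $w(i)<w(j)$. The map $(i,j)\mapsto(w(i),w(j))$ permutes these pairs and changes the sign of $A_i-A_j$, so the sum is zero.
\end{proof}

\section{Homology of standard modules}\label{sec:standard}

In this section we prove the following theorem, together with a version of its proof for families.

\begin{thm}\label{thm:standard}
Let $\chi$ be dominant. Then $h_j(V,I(\chi))=0$ for $j>0$. The space $h_0(V,I(\chi))$ is one-dimensional if $V$ has the signature of $L(\chi)$, and is zero otherwise.
\end{thm}

Fix $0\le d\le n$. For $\ell\ge1$ put $R_\ell=\CC[\hbar]/(\hbar^\ell)$, and let the diagonal torus act on $R_\ell$ by multiplication by
$$\nu(t_1\cdots t_d)^{\hbar}=\exp\big(\hbar\log\nu(t_1\cdots t_d)\big).$$
For any $\chi$, let $I_\ell(\chi)$ be the representation of $G_n$ obtained from $\chi\otimes R_\ell$ by normalized induction. It is an $R_\ell$-module, and $I_1(\chi)=I(\chi)$.

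Let $O$ be an orbit of $U(V)$ on the flag variety and let $\mathcal U$ be an invariant open set in which $O$ is closed. Denote by $\Sigma_{O,\ell}$ the space of Schwartz sections over $\mathcal U$ of the bundle defining $I_\ell(\chi)$, modulo the Schwartz sections over $\mathcal U\setminus O$. Adding the orbits one at a time, we obtain a finite filtration of $I_\ell(\chi)$ with one quotient $\Sigma_{O,\ell}$ for each orbit.

\begin{prop}\label{prop:key}
Let $O$ be an orbit with involution $w\ne1$.
\begin{enumerate}
\item If $\chi$ is dominant, then $h_*(V,\Sigma_{O,1})=0$.
\item If $\chi$ is arbitrary and $w$ does not preserve $\{1,\dots,d\}$, then there is an integer $c$ such that $\hbar^c\,h_*(V,\Sigma_{O,\ell})=0$ for all $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $F\in O$ and use the notation of Lemma \ref{lem:stab}. By (H5) and (H3), $\Sigma_{O,\ell}\ho\ow_V$ has a complete filtration whose $k$-th graded piece has homology $H_*(S,M_k\otimes\ow_V)$, where
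$$M_k=\chi\delta_B^{1/2}\delta_S^{-1}\otimes R_\ell\otimes\Sym^k(\mathcal N_F^*).$$
Realize $\ow_V$ on $X'$ as in (W2). Let $\ow^{\,r}$ be the subspace of functions vanishing to order at least $r$ at $0$, and let $\ow^{\,\infty}=\bigcap_r\ow^{\,r}$. These subspaces are stable under $P_X$, hence under $S$. By the classical lemma of Borel, the induced filtration of $\ow_V/\ow^{\,\infty}$ is complete.

We first dispose of $\ow^{\,\infty}$. The element $Z$ acts on $\ow_V$ as multiplication by a non-zero multiple of the squared norm of $x\in X'$ in the basis $(v_i)$. This operator is invertible on $\ow^{\,\infty}$. On the finite-dimensional space $\wedge^*(\fs/\fk)\otimes M_k$ the element $Z$ is nilpotent. Thus $Z$ acts on $C_*(M_k\otimes\ow^{\,\infty})$ as the sum of an invertible operator and a commuting nilpotent one. It is therefore invertible, and (H2) gives $H_*(S,M_k\otimes\ow^{\,\infty})=0$.

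Next consider the complex $C^{k,r}=C_*(M_k\otimes\ow^{\,r}/\ow^{\,r+1})$. The space $\ow^{\,r}/\ow^{\,r+1}$ consists of the homogeneous polynomials of degree $r$ on the real vector space $X'$ with values in $\ow_{V_0}$. The eigenvalues of $A$ on $X$ are positive integers, and $X\ne0$. So by (W2), $A$ acts on this space diagonalizably, with finitely many eigenvalues, all $\ge r+1$. Put
\begin{align*}
\lambda&=2\sum_ie(\chi_i)A_i=2\sum_{i<w(i)}\big(e(\chi_i)-e(\chi_{w(i)})\big)(w(i)-i),\\
\gamma&=2\sum_{i\le d}(w(i)-i).
\end{align*}
By Lemma \ref{lem:stab}(3) and (4), $A$ acts on $C^{k,r}$ as $D+\gamma\hbar$, where $D$ is an $R_\ell$-linear diagonalizable operator with finitely many eigenvalues, all of real part at least
\begin{equation}\label{eq:weight}
\lambda+2k+r+1.
\end{equation}
The differential commutes with $A$ and $\hbar$, hence with $D$, so $C^{k,r}$ is the direct sum of the eigencomplexes of $D$. By (H2), $D+\gamma\hbar$ kills the homology. An eigencomplex with non-zero eigenvalue is therefore acyclic. If $\gamma\neq0$, the homology of the remaining eigencomplex is killed by $\hbar$.

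If $\chi$ is dominant, then $\lambda\ge0$ and \eqref{eq:weight} is always positive. All $C^{k,r}$ are then acyclic, and two applications of (H4) give (1).

In case (2) we have $\gamma>0$, since $\{1,\dots,d\}$ is the only $d$-element set of positive integers with sum $1+\dots+d$. Choose an integer $r_0\ge0$ with $\lambda+r_0\ge0$. Then $C^{k,r}$ is acyclic if $k\ge r_0$ or $r\ge r_0$, and its homology is killed by $\hbar$ in all cases. By (H4) and (H1), $H_*(S,M_k\otimes\ow_V)$ is killed by $\hbar^{r_0}$, and it vanishes for $k\ge r_0$. Applying (H4) and (H1) again gives (2) with $c=r_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
By Proposition \ref{prop:key}(1), $h_*(V,I(\chi))$ is the direct sum of the contributions of the open orbits. If $V$ has signature $(p,q)$, these orbits correspond to the sequences of $p$ plus signs and $q$ minus signs. By (H3), each contributes $H_*(U(1)^n,\chi\otimes\ow_V)$, which vanishes in positive degrees. By (W1), in degree zero it is one-dimensional if the $i$-th sign is that of $m(\chi_i)$ for every $i$, and is zero otherwise.
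\end{proof}

\begin{cor}\label{cor:finite}
For every representation $\pi$ of $G_n$, the space $h_0(V,\pi)$ is finite-dimensional and dual to $\Hom_{U(V)}(\pi,\omega_V)$. If $\pi$ is irreducible, its dimension is at most one, and it is zero unless $V$ and $\pi$ have the same signature.
\end{cor}

\begin{proof}
The functor $h_0(V,-)$ is right exact. So the second assertion follows from Theorem \ref{thm:standard}, and the first follows from the second by induction on the length and (H1).
\end{proof}

\section{Proof of Theorem \ref{thm:heredity}}\label{sec:induction}

Let $0<d<n$, and let $P$ be the standard parabolic subgroup with Levi factor $G_d\times G_{n-d}$. Thus $P\backslash G_n$ is the Grassmannian of $d$-dimensional subspaces of $V$. For a Casselman--Wallach representation $\tau$ of the Levi factor, let $\Ind_\ell(\tau)$ be the normalized induction of $\tau\otimes R_\ell$, where $(g_1,g_2)$ acts on $R_\ell$ by $\nu(\det g_1)^\hbar$. Let $\Ind^\circ_\ell(\tau)$ be the subspace of Schwartz sections over the open set of non-degenerate subspaces. These are the sections vanishing to infinite order on its complement. Put
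$$Q_\ell(\tau)=\Ind_\ell(\tau)/\Ind^\circ_\ell(\tau).$$

The open set is a finite union of orbits, one for each isometry class of $d$-dimensional non-degenerate subspaces $V_1\subset V$. The stabilizer of $V_1$ is $U(V_1)\times U(V_2)$ with $V_2=V_1^\perp$, and it acts trivially on $R_\ell$ and through $\delta_P$. By (H3) the functors $\Ind^\circ_\ell$ and $Q_\ell$ are exact, and
\begin{equation}\label{eq:open}
h_*(V,\Ind^\circ_\ell(\tau))=\bigoplus_{V_1}H_*\big(U(V_1)\times U(V_2),\ \tau\ho\ow_{V_1}\ho\ow_{V_2}\big)\otimes R_\ell .
\end{equation}

\begin{lem}\label{lem:boundary}
\begin{enumerate}
\item If $\tau=L(\chi')\ho L(\chi'')$ and the concatenation $(\chi',\chi'')$ is dominant, then $h_*(V,Q_1(\tau))=0$.
\item For every $\tau$ there is an integer $c$ such that $\hbar^c\,h_*(V,Q_\ell(\tau))=0$ for all $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
If either conclusion holds for two terms of a short exact sequence of representations $\tau$, then it holds for the third, by (H1).

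Suppose first that $\tau=I(\chi')\ho I(\chi'')$. Induction in stages identifies $\Ind_\ell(\tau)$ with $I_\ell(\chi',\chi'')$. It identifies $\Ind^\circ_\ell(\tau)$ with the Schwartz sections over the set of flags for which $F_d$ is non-degenerate. Hence $Q_\ell(\tau)$ has a finite filtration whose quotients are the $\Sigma_{O,\ell}$ for the orbits whose involution does not preserve $\{1,\dots,d\}$. By Proposition \ref{prop:key}, the conclusion of (2) holds for this $\tau$, and that of (1) holds if $(\chi',\chi'')$ is dominant.

Now let $\chi'$ and $\chi''$ be dominant. By (L1), the composition factors of $I(\chi')\ho I(\chi'')$ are $L(\chi')\ho L(\chi'')$, taken once, and representations $L(\xi')\ho L(\xi'')$ with the same infinitesimal character and strictly smaller exponents. Moreover $e(\xi'_d)\ge e(\chi'_d)$ and $e(\xi''_1)\le e(\chi''_1)$, so $(\xi',\xi'')$ is dominant whenever $(\chi',\chi'')$ is. Only finitely many irreducible representations have a given infinitesimal character. Induction on the dominance order therefore proves (1), and proves (2) for irreducible $\tau$. Induction on the length gives (2) in general.
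\end{proof}

The next argument is a homological substitute for taking the leading Laurent coefficient of an open orbit integral, as in \cite{CD}.

\begin{proof}[Proof of Theorem \ref{thm:heredity}]
Put $\tau=\pi_1\ho\pi_2$, $V=V_1\oplus V_2$ and $d=\dim V_1$. The product of the two given invariant forms shows that the summand of \eqref{eq:open} indexed by $V_1$ is non-zero in degree zero. So $h_0(V,\Ind^\circ_\ell(\tau))$ is a non-zero free $R_\ell$-module.

Suppose that $h_0(V,\pi_1\times\pi_2)=0$. The powers of $\hbar$ filter $\Ind_\ell(\tau)$ with $\ell$ quotients isomorphic to $\pi_1\times\pi_2$. Hence $h_0(V,\Ind_\ell(\tau))=0$, and the $R_\ell$-linear connecting map
$$h_1(V,Q_\ell(\tau))\longrightarrow h_0(V,\Ind^\circ_\ell(\tau))$$
is surjective. Its source is killed by $\hbar^c$, with $c$ as in Lemma \ref{lem:boundary}(2). For $\ell>c$ this is a contradiction. Thus $h_0(V,\pi_1\times\pi_2)\neq0$, and Corollary \ref{cor:finite} completes the proof.
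\end{proof}

The first part of Lemma \ref{lem:boundary} gives a statement in the opposite direction.

\begin{cor}\label{cor:truncate}
Let $\chi$ be dominant. If $L(\chi_1,\dots,\chi_n)$ is distinguished, then so is $L(\chi_i,\chi_{i+1},\dots,\chi_j)$ for all $i\le j$.
\end{cor}

\begin{proof}
It suffices to show that if $\chi=(\chi',\chi'')$, then $L(\chi')$ and $L(\chi'')$ are distinguished. Put $\tau=L(\chi')\ho L(\chi'')$. The representation $\Ind_1(\tau)$ is a non-zero quotient of $I(\chi)$, so it maps onto $L(\chi)$. Hence $h_0(V,\Ind_1(\tau))$ is non-zero for some $V$, and it is finite-dimensional. By Lemma \ref{lem:boundary}(1) it equals $h_0(V,\Ind_1^\circ(\tau))$. By \eqref{eq:open} and (H1), for some $V_1$ there is a non-zero continuous $U(V_1)\times U(V_2)$-invariant functional on
$$\big(L(\chi')\ho\ow_{V_1}\big)\ho\big(L(\chi'')\ho\ow_{V_2}\big).$$
It is non-zero on some pure tensor. Fixing either factor of that tensor gives a non-zero invariant functional on the other space.
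\end{proof}

\section{Proof of Theorem \ref{thm:necessary}}\label{sec:capelli}

The differential of a representation $\pi$ of $G_n$ can be written as
$$d\pi(Y)=\pi^+(Y)+\pi^-(\bar Y),$$
where $\pi^+$ and $\pi^-$ are commuting complex-linear representations of $\gl_n=\gl_n(\CC)$. On $I(\chi)$ and its subquotients they have infinitesimal characters $(a(\chi_i))_i$ and $(b(\chi_i))_i$ respectively. Let $C(t)$ be the Capelli polynomial. Its coefficients lie in the center of $U(\gl_n)$, and it acts by $\prod_i(t-\lambda_i)$ on a module with infinitesimal character $(\lambda_i)_i$. Let $\rho$ denote the action of $\gl_n$ on $\pi\otimes\ow_V$ given by the tensor product of $\pi^+$ and the action in (W3).

\begin{lem}\label{lem:eigen}
Let $\beta$ be a $U(V)$-invariant functional on $L(\chi)\otimes\ow_V$. Then
$$\beta\circ\rho(C(t))=\prod_i\big(t-b(\chi_i)\big)\,\beta .$$
\end{lem}

\begin{proof}
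Put $\pi=L(\chi)$. Let $J$ be the diagonal Gram matrix of the basis in (W3), and put $Y'=J\,{}^tYJ$. For $Y\in\fh$ we have $\bar Y=-Y'$, so invariance says that $\beta\circ\rho(Y)=\beta\circ\pi^-(Y')$. By linearity this holds for all $Y\in\gl_n$. Since $\rho$ and $\pi^-$ commute, $\beta\circ\rho(y)=\beta\circ\pi^-(y')$ for all $y\in U(\gl_n)$, where $y\mapsto y'$ is the anti-automorphism extending $Y\mapsto Y'$. This anti-automorphism is the identity on the center.
\end{proof}

The next lemma is a quantum form of the fact that a rank one perturbation of a matrix retains the common divisor of the minors of size $n-1$ as a factor of its characteristic polynomial. It is close to Oshima's quantization of elementary divisors \cite{Os}. We give a direct proof.

\begin{lem}\label{lem:divisible}
Let $\pi$ be a subquotient of $\Pi=\eta_1[d_1]\times\dots\times\eta_l[d_l]$, and suppose that $\eta_i=\eta$ and $d_i=2$ for $i\le u$. Then the operator-valued polynomial $\rho(C(t))$ on $\pi\otimes\ow_V$ is divisible by $(t-b(\eta^*))^u$.
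\end{lem}

\begin{proof}
Note that $b(\eta^*)=a(\eta)-\kappa/2$. Let $\mathcal W$ be the Weyl algebra, and define $\Delta:U(\gl_n)\to U(\gl_n)\otimes\mathcal W$ by
$$\Delta(E_{ij})=E_{ij}\otimes1+1\otimes\big(x_i\partial_j+\tfrac{1-\kappa}{2}\delta_{ij}\big).$$
We first prove the divisibility on $\Pi\otimes\CC[x_1,\dots,x_n]$, where $U(\gl_n)$ acts on $\Pi$ through $\Pi^+$ and $\mathcal W$ acts on polynomials in the usual way.

For $s\in\CC^l$, let $\Pi_s$ be obtained from $\Pi$ by replacing each $\eta_i$ by $\eta_i\nu^{s_i}$. The polynomials of degree $r$ form the holomorphic representation $\Sym^r(\CC^n)$ of $G_n$. The representation $\Pi_s\otimes\Sym^r(\CC^n)$ has a filtration with one quotient for each decomposition $r=r_1+\dots+r_l$ into non-negative integers. This quotient is induced from
$$\bigotimes_i\ (\eta_i\nu^{s_i})[d_i]\otimes\Sym^{r_i}(\CC^{d_i}).$$
The action through $\Delta$ on this quotient has the infinitesimal character with entries
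$$a(\eta_i)+s_i+\tfrac{d_i+1}{2}-j+r_i\delta_{j1}+\tfrac{1-\kappa}{2},\qquad 1\le i\le l,\quad 1\le j\le d_i .$$
For $i\le u$ and $j=2$ the entry is $b(\eta^*)+s_i$, whatever the $r_i$ are.

For $s$ outside countably many hyperplanes, different decompositions of $r$ give different infinitesimal characters. The filtration then splits under the center, and so $\Delta(C(t))$ is divisible by
$$p_s(t)=\prod_{i\le u}\big(t-b(\eta^*)-s_i\big)$$
on $\Pi_s\otimes\Sym^r(\CC^n)$. In the compact picture all the $\Pi_s$ act on one space, and the action of $U(\gl_n)$ is polynomial in $s$. The remainder of $\Delta(C(t))$ on division by the monic polynomial $p_s(t)$ is thus polynomial in $s$. It vanishes for generic $s$, hence for $s=0$.

Consequently, for $j<u$, the element $\Delta\big(C^{(j)}(b(\eta^*))\big)$ annihilates $\Pi\otimes\CC[x_1,\dots,x_n]$. Write it as $\sum_\alpha y_\alpha\otimes w_\alpha$ with linearly independent $w_\alpha\in\mathcal W$. Since the polynomials form a faithful $\mathcal W$-module, $\Pi^+(y_\alpha)=0$ for every $\alpha$. Hence $\pi^+(y_\alpha)=0$, and by (W3) the element annihilates $\pi\otimes\ow_V$.
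\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Let $\pi$ be distinguished, let $\eta$ be non-exceptional, and let $u$ be the left side of \eqref{eq:ineq}. We may assume $u\ge1$. Let $\xi_1,\dots,\xi_l$ be the members $\xi$ of $\phi(\pi)$ with $|e(\xi)-e(\eta)|<\frac12$, listed with multiplicity and in dominant order. Characters with equal exponents may be ordered freely, so $\phi(\pi)$ has a dominant ordering in which
$$\underbrace{\eta\nu^{1/2},\dots,\eta\nu^{1/2}}_{u},\ \xi_1,\dots,\xi_l,\ \underbrace{\eta\nu^{-1/2},\dots,\eta\nu^{-1/2}}_{u}$$
are consecutive terms. By Corollary \ref{cor:truncate}, the irreducible representation $\pi_0$ with this parameter is distinguished. By (L2), it is a subquotient of the product of $u$ copies of $\eta[2]$ and the characters $\xi_1,\dots,\xi_l$. Lemmas \ref{lem:eigen} and \ref{lem:divisible} show that $(t-b(\eta^*))^u$ divides
$$\big(t-b(\eta)-\tfrac12\big)^u\big(t-b(\eta)+\tfrac12\big)^u\prod_{i=1}^l\big(t-b(\xi_i)\big).$$
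Now $b(\eta^*)-b(\eta)=m(\eta)\ne\pm\frac12$. So $b(\xi_i)=b(\eta^*)$ for at least $u$ indices $i$. For such an index, $a(\xi_i)-a(\eta^*)$ is an integer. It equals $2(e(\xi_i)-e(\eta))$, which lies strictly between $-1$ and $1$. Hence $\xi_i=\eta^*$, and $\mult_\pi(\eta^*)\ge u$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first recover the inducing data from the Langlands parameter. For irreducible $\pi$ and $j\ge1$, put
$$\mathcal L_j=\{\xi:\mult_\pi(\xi)\ge j\}.$$
This finite set is the disjoint union of the maximal segments contained in it.

\begin{lem}\label{lem:levels}
Suppose that $\pi=\eta_1[d_1]\times\dots\times\eta_l[d_l]$ is irreducible. Then the multiset of the segments $\langle\eta_i,d_i\rangle$ is the sum, over $j\geq 1$, of the sets of maximal segments of $\mathcal L_j$.
\end{lem}

\begin{proof}
Call two segments linked if their union is a segment and neither contains the other. Suppose that $\langle\eta_1,d_1\rangle$ and $\langle\eta_2,d_2\rangle$ are linked, with union $\langle\zeta_1,k_1\rangle$ and intersection $\langle\zeta_2,k_2\rangle$, where $k_2=0$ is allowed. By (L2), $\eta_1[d_1]\times\eta_2[d_2]$ and $\zeta_1[k_1]\times\zeta_2[k_2]$ have a common composition factor. Their Gelfand--Kirillov dimensions are the real dimensions of the corresponding Grassmannians (see \cite{Vo78}), namely $2d_1d_2$ and $2k_1k_2$. Since $k_1k_2<d_1d_2$, the first representation is reducible. Then $\pi$ is reducible, a contradiction.

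The order of the factors is immaterial by (L2), so no two of the segments are linked. Their sum is $\phi(\pi)$. Hence those which are maximal under inclusion are the maximal segments of $\mathcal L_1$. Remove one copy of each and repeat.
\end{proof}

\begin{lem}\label{lem:blocks}
Every representation of type \textup{(a)}, \textup{(b)}, \textup{(c)} or \textup{(d)} is distinguished.
\end{lem}

\begin{proof}
Type (a) follows from (W1). For type (b), let $m(\eta)=\pm\frac12$ and let $V$ be definite of dimension $d$ and sign $\pm$. Put $k=(\kappa\pm1)/2$. By (W1), the subspace of $\omega_V$ on which the center of $U(V)$ acts by $u\mapsto u^{dk}$ is a line. The group $U(V)$ acts on this line by $\det^k$, which is the restriction of $\eta[d]$.

Types (c) and (d) have the form $\pi=\alpha[k]\times\eta[n-k]$, where
$$n-2k\in\{0,1\},\qquad \alpha=\eta^*\nu^{(n-2k-1)/2}.$$
Take $V=X\oplus V_0\oplus X'$ with $\dim X=k$, where $V_0$ is zero or a line whose sign is that of $m(\eta)$. By (W1), $\ow_{V_0}$ has a non-zero continuous functional $\Lambda$ on which $U(V_0)$ acts by $\Lambda(u\varphi)=\eta(u)^{-1}\Lambda(\varphi)$. Realize $\pi$ by induction from the stabilizer $P$ of $X$ in $\GL(V)$. For $f\in\pi$ and $\varphi\in\ow_V$ put
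$$\Phi(h)=f(h)\,\Lambda\big((h\varphi)(0)\big),\qquad h\in U(V).$$
By (W2), $\Phi$ is left invariant under $N_X$ and $U(V_0)$.

Let $g\in\GL(X)\subset P_X$ have determinant $z$ on $X$. Its determinant on $V/X$ is $\bar z^{-1}$, and $\delta_P^{1/2}(g)=\nu(z)^{n/2}$. Therefore $\Phi(gh)$ is $\Phi(h)$ multiplied by
$$\alpha(z)\,\eta(\bar z)^{-1}\nu(z)^{n/2}\cdot\mu(z)^{-1}\nu(z)^{1/2}=\nu(z)^{n-k}=\delta_{P_X}(g).$$
So $\Phi$ is a density on the compact manifold $P_X\backslash U(V)$, and its integral is a continuous invariant bilinear form in $(f,\varphi)$. Fix $\varphi$ with $\Lambda(\varphi(0))\ne0$. Since $P_X\backslash U(V)$ is a closed submanifold of $P\backslash G_n$, we can choose $f$ so that $\Phi$ is non-negative and not identically zero. The form is therefore non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The theorem applies to unitary representations by (L3), and its last assertion follows from Corollary \ref{cor:finite}. Theorem \ref{thm:necessary} shows that (i) implies (ii). Lemma \ref{lem:blocks} and Theorem \ref{thm:heredity} show that (iii) implies (i).

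Assume (ii). By Lemma \ref{lem:levels}, it suffices to arrange the maximal segments of each $\mathcal L_j$ into groups of the four types. The segments made of exceptional characters are of type (b). For the others, put $\theta(\xi)=\xi^*\nu^{1/2}$. This bijection preserves the set of non-exceptional characters, raises $e$ by $\frac12$, and satisfies $\theta^2(\xi)=\xi\nu$. Applied to $\eta=\xi\nu^{1/2}$, the inequality \eqref{eq:ineq} gives, for non-exceptional $\xi$,
\begin{equation}\label{eq:gap}
\xi\in\mathcal L_j\ \text{ and }\ \theta^2\xi\in\mathcal L_j\quad\Longrightarrow\quad\theta\xi\in\mathcal L_j .
\end{equation}

Partition the non-exceptional members of $\mathcal L_j$ into maximal strings $\xi,\theta\xi,\dots,\theta^{l-1}\xi$. In such a string the terms in even positions form a segment, and so do those in odd positions if $l\ge2$. These are maximal segments of $\mathcal L_j$: if $\zeta$ is in the string and $\zeta\nu^{\pm1}\in\mathcal L_j$, then \eqref{eq:gap} shows that $\zeta\nu^{\pm1}$ is in the same string.

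If $l=1$ we obtain type (a). If $l=2d-1>1$, the two segments are $\langle\eta,d\rangle$ and $\langle\eta^*,d-1\rangle$ with $\eta=\xi\nu^{(d-1)/2}$, which is type (c). If $l=2d$, they are $\langle\eta^*\nu^{-1/2},d\rangle$ and $\langle\eta,d\rangle$ with $\eta=\xi^*\nu^{d/2}$, which is type (d). This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arthur}]
By Lemma \ref{lem:levels}, any expression of $\pi_\Psi$ as a product of characters $\eta[d]$ has the factors $\eta_i[d_i]$, up to order. These are unitary, so type (d) cannot occur. Types (a) and (c) make up the relevant part of $\Psi$, and type (b) gives the remaining summands.
\end{proof}

\section{Calculation of root numbers}\label{sec:root}

The formula of \cite[Conjecture 2.1(iii)]{GGP23} predicts the determinant of $V$, regarded as a skew-Hermitian space. We check that it holds for every distinguished irreducible representation, in particular for those of Theorem \ref{thm:main}.

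Let $\psi(x)=e^{2\pi\ii x}$ and $\psi_\CC=\psi\circ\mathrm{Tr}_{\CC/\RR}$. Give $V$ the skew-Hermitian form $-\ii(\cdot,\cdot)$; with the normalization (W1), this is the sign for which the formula holds when $n=1$. If $V$ has signature $(p,q)$, then $\det V=(-\ii)^p\,\ii^q$ up to a positive factor.

\begin{prop}
Let $\pi$ be an irreducible $V$-distinguished representation with central character $\omega_\pi$. Regard $\phi=\phi(\pi)$ as a representation of $\CC^\times$, and let ${}^\sigma\phi^\vee$ be its conjugate dual. Then
$$\mu(\det V)=\epsilon\big(\tfrac12,\phi\otimes{}^\sigma\phi^\vee\otimes\mu^{-1},\psi_\CC\big)\,\omega_\pi(-1)^n\,(-1)^{n(n-1)/2}.$$
\end{prop}

\begin{proof}
Let $\phi=\{\chi_1,\dots,\chi_n\}$ and $k_i=a(\chi_i)-b(\chi_i)$. By \cite[(3.2.5)]{Ta}, $\epsilon(\frac12,z^a\bar z^b,\psi_\CC)=\ii^{|a-b|}$. The root number in the statement is thus
$$\prod_{i,j}\ii^{|k_i+k_j-\kappa|}.$$
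For $i<j$ the terms $(i,j)$ and $(j,i)$ have product $-(-1)^{k_i+k_j}$. Together these terms give $(-1)^{n(n-1)/2}\omega_\pi(-1)^{n-1}$. Put $s_i=\sgn\, m(\chi_i)$. Since $2k_i-\kappa$ is odd and has sign $s_i$, the term $(i,i)$ equals
$$s_i\,\ii^{2k_i-\kappa}=(-1)^{k_i}\mu(-s_i\ii).$$
By Corollary \ref{cor:finite}, the $s_i$ are the signs of an orthogonal basis of $V$. So the diagonal terms have product $\omega_\pi(-1)\mu(\det V)$, and the formula follows.
\end{proof}

\end{document}
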